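\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
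\newcommand{\sF}{\mathscr{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Successive Seshadri constants]{Successive Seshadri constants, adjoint bundles,\\ and a characterization of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demailly and Murayama showed that $K_X+L$ separates $\ell$-jets at a point of an
$n$-fold if the Seshadri constant $\eps$ of $L$ exceeds $n+\ell$. We weaken this
hypothesis, in every characteristic, to
$(\ell+1)/\eps+1/\tau_2+\cdots+1/\tau_n<1$, where $\tau_d\ge\eps$ measures the
local positivity of $L$ on $d$-dimensional subvarieties. The same condition
separates jets at several points, and it is sharp for every nondecreasing
rational sequence of constants on its boundary. We also show that the harmonic
mean of the constants $\tau_d$ of the anticanonical divisor of a Fano variety is
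at most $n+1$, with equality only for projective space.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
Consider a normal projective variety $X$ of dimension $n$ over an algebraically
closed field, an ample divisor $L$, and a smooth point $x\in X$. The
\textsl{Seshadri constant} $\eps(L;x)$ is the infimum of $(L\cdot C)/\mult_xC$
over all curves $C$ through $x$. When $X$ is smooth, the inequality
\begin{equation}\label{eq:demailly}
  \eps(L;x)>n+\ell
\end{equation}
implies that $K_X+L$ separates $\ell$-jets at $x$. This is due to Demailly in
characteristic zero \cite[Prop.\ 6.8]{Dem92}. In positive characteristic, it is
due to Musta\c{t}\u{a} and Schwede for $\ell=0$ \cite{MS14}, and to Murayama for
all $\ell$ \cite[Thm.\ A]{Mur18}; see \cite{Mur19} for extensions to more general
divisors and varieties.

The bound in \eqref{eq:demailly} cannot be lowered, because of $\PP^n$. However,
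it treats all $n$ dimensions of $X$ as if they were no more positive than the
worst curve. Our aim is to let each dimension contribute at its own rate. For
$1\le d\le n$, set
\[
  \tau_d(L;x)\coloneqq\inf_{W}\ \sup\Bigl\{\frac ba\Bigm|
  H^0\bigl(W,\fm_x^b\cdot\cO_W(aL)\bigr)\ne0\Bigr\},
\]
where $W$ runs over the $d$-dimensional subvarieties through $x$, and $a,b$ run
over positive integers such that $aL$ is Cartier. We call these the
\textsl{successive Seshadri constants} of $L$ at $x$. We have
$\tau_1(L;x)=\eps(L;x)$, and (Lemma \ref{lem:basic})
\begin{equation}\label{eq:basic}
  \tau_d(L;x)\ \ge\ \eps_d(L;x)\coloneqq
  \inf_W\biggl(\frac{(L^d\cdot W)}{\mult_xW}\biggr)^{1/d}\ \ge\ \eps(L;x).
\end{equation}
Our main result is the following.

\begin{mainthm}\label{thm:A}
Let $L$ be an ample $\QQ$-Cartier Weil divisor on a normal projective variety $X$
of dimension $n$ over an algebraically closed field of arbitrary characteristic.
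Let $x_1,\dots,x_r$ be distinct smooth points, and let
$\ell_1,\dots,\ell_r\ge0$ be integers with $\sum_i(\ell_i+1)=\ell+1$. If
\begin{equation}\label{eq:hyp}
  \frac{\ell+1}{\eps(L;x_i)}+\sum_{d=2}^n\frac1{\tau_d(L;x_i)}<1
\end{equation}
for every $i$, then the restriction map
\begin{equation}\label{eq:res}
  H^0(X,K_X+L)\longrightarrow\bigoplus_{i=1}^r
  \cO_X(K_X+L)\otimes\cO_X/\fm_{x_i}^{\ell_i+1}
\end{equation}
is surjective. In particular, if $X$ is smooth and \eqref{eq:hyp} holds at every
point, then $K_X+L$ is $\ell$-jet ample.
\end{mainthm}

Taking $r=1$ and replacing every $\tau_d$ by $\eps$ recovers the theorem of
Demailly and Murayama. If $L$ is sufficiently positive on subvarieties of
dimension at least two, then Theorem \ref{thm:A} only asks for
$\eps(L;x)>\ell+1$, which is the classical bound for curves. On a product of
curves, the term $n$ in \eqref{eq:demailly} drops to about $\log n$ (Example
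\ref{ex:product}). No term in \eqref{eq:hyp} can be improved: every nondecreasing
sequence of rational numbers that makes the left-hand side equal to $1$ occurs in
an example where the conclusion fails (Example \ref{ex:sharp}).

By \eqref{eq:basic}, one may use $\eps_d$ in place of $\tau_d$, and this gives a
criterion in terms of intersection numbers. Over the complex numbers, the case
$\ell=0$ of that criterion is implicit in Helmke's induction on log canonical
centers \cite{Hel97}. There one also has criteria without multiplicities; see
\cite{Han26} and the recently announced proof of Fujita's freeness conjecture
\cite{OAI26}. In positive characteristic, the multiplicities cannot be omitted
\cite{GZZ22}. For $r$ reduced points, \cite[Thm.\ 3.1]{MS14} gives the sufficient
condition $\eps(L;x_i)>rn$. Criteria in terms of Newton--Okounkov bodies appear
in \cite{KL17,Lu26}.

The same method characterizes projective space. By a \textsl{Fano variety} we
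mean a normal projective variety such that $-K_X$ is $\QQ$-Cartier and ample.

\begin{mainthm}\label{thm:B}
Let $X$ be a Fano variety of dimension $n$ over an algebraically closed field of
arbitrary characteristic, and let $x\in X$ be a smooth point. Then
\[
  \sum_{d=1}^n\frac1{\tau_d(-K_X;x)}\ge\frac n{n+1},
\]
with equality if and only if $X\simeq\PP^n$.
\end{mainthm}

Thus the hypothesis $\eps(-K_X;x)\ge n+1$ in \cite{BS09} and
\cite[Thm.\ B]{Mur18}, which concerns the smallest of the $\tau_d$, need only be
imposed on their harmonic mean. Liu and Zhuang \cite{LZ18,Zhu21} weakened the
same hypothesis in another direction, to $\eps(-K_X;x)>n$. For the harmonic mean,
a bound of $n$ would not suffice: on $\PP^1\times\PP^1$ that mean is $8/3$.

Although Theorem \ref{thm:A} is optimal in terms of the $\tau_d$, something is
lost in passing to intersection numbers through \eqref{eq:basic}. Example
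\ref{ex:sharp} suggests what the optimal numerical statement should be.

\begin{question*}
Let $0<a_1\le\cdots\le a_n$ be real numbers such that
$(\ell+1)/a_1+\sum_{d\ge2}1/a_d<1$. Suppose that at each point $x=x_i$ we have
\begin{equation}\label{eq:numerical}
  (L^d\cdot W)\ge a_1\cdots a_d\cdot\mult_xW
\end{equation}
for all $d\ge1$ and all $d$-dimensional subvarieties $W\ni x$. Is the map
\eqref{eq:res} surjective?
\end{question*}

We do not know the answer in general, but we settle two cases.

\begin{mainthm}\label{thm:C}
In the setting of Theorem \ref{thm:A}, with \eqref{eq:hyp} replaced by the
hypotheses of the Question, the map \eqref{eq:res} is surjective if $n\le3$, or
if $a_1=\cdots=a_{n-1}$.
\end{mainthm}

All three theorems are proved by means of one invariant. The Seshadri constant
records how large $t$ must be for $tL$ to produce \emph{all} jets of a given order.
We record instead how large $t$ must be \emph{on average}. The resulting
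\textsl{jet degree} $\theta(L;x)$ (Definition \ref{def:theta}) satisfies
\begin{equation}\label{eq:comparison}
  \theta(L;x)\le\sum_{d=1}^n\frac1{\tau_d(L;x)}
\end{equation}
by Proposition \ref{prop:tau}. Theorem \ref{thm:A} is therefore a consequence of
the next statement.

\begin{mainthm}\label{thm:D}
The conclusion of Theorem \ref{thm:A} holds if \eqref{eq:hyp} is replaced by
\[
  \theta(L;x_i)+\frac{\ell}{\eps(L;x_i)}<1 .
\]
\end{mainthm}

Several ingredients have a history. The use of the Frobenius trace follows
\cite{MS14,Mur18}. Leading monomials at a point underlie the infinitesimal
Newton--Okounkov bodies of \cite{LM09,KL17}. The $\tau_d$ are variants of the
successive minima of \cite{AI20,FL25}, which are defined through base loci on $X$
and are no larger. The inequality \eqref{eq:comparison} is modeled on Zhang's
theorem on successive minima \cite{Zha95}, and cutting by successive divisors was
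used in positive characteristic in \cite{CTX15}. Finally, we multiply together
the members of a basis, as for the basis-type divisors of \cite{FO18}, and we
count conditions in the manner of the Horace method \cite{Hir85}.

\subsection*{Outline}
We introduce the jet degree in \S\ref{s:defs} and bound it from above. Theorems
\ref{thm:A}, \ref{thm:C}, and \ref{thm:D} are proved in \S\ref{s:adjoint}, which
ends with the examples. Theorem \ref{thm:B} is proved in \S\ref{s:pn}.

\subsection*{Notation}
The ground field $k$ is algebraically closed, and varieties are integral.
Throughout, $X$ is a normal projective variety of dimension $n\ge1$, $L$ is an
ample $\QQ$-Cartier Weil divisor, and $x$ is a smooth closed point with ideal
$\fm=\fm_x$ and regular parameters $z_1,\dots,z_n$. We write $H^0(tL)$ for
$H^0(X,\cO_X(tL))$ and trivialize $L$ near $x$ without comment. Serre vanishing,
applied to each residue class of $t$ modulo the Cartier index, shows that for
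$t\gg0$ both $tL$ and $K_X+tL$ separate jets of any fixed order at any fixed
finite set of smooth points. The blow-up of $x$ is $X'\to X$, its exceptional
divisor is $E$, and we omit pullbacks from the notation. For $u\in\RR^n$ we put
$|u|=\sum u_d$. The standard basis is $e_1,\dots,e_n$, and $\one=(1,\dots,1)$. We
write $\len$ for length and $s_+$ for $\max\{s,0\}$.

\section{Definitions and preliminaries}\label{s:defs}
Recall that $L-sE$ is nef on $X'$ for $0\le s\le\eps(L;x)$
\cite[Prop.\ 5.1.5]{Laz04}. As it is ample for small $s>0$, it is ample for
$0<s<\eps(L;x)$. We begin with two standard consequences.

\begin{lemma}\label{lem:basic}
The inequalities \eqref{eq:basic} hold, and they are equalities for $d=1$.
\end{lemma}
\begin{proof}
Intersecting $(L-\eps(L;x)E)^d$ with the strict transform of $W$ gives
$\eps_d\ge\eps$. Next, $h^0(W,aL)\sim(L^d\cdot W)a^d/d!$, while vanishing to order
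$b$ at $x$ imposes at most $\len(\cO_W/\fm^b\cO_W)\sim(\mult_xW)b^d/d!$
conditions. This gives $\tau_d\ge\eps_d$. If $W$ is a curve, a nonzero section of
$\fm^b\cdot\cO_W(aL)$ forces $a(L\cdot W)\ge b\mult_xW$.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $Y\subset X\smallsetminus\{x\}$ be a finite set, and let $a,b$ be positive
integers with $b/a<\eps(L;x)$. After replacing $(a,b)$ by any sufficiently large
and divisible multiple, $H^0(aL)$ contains
\begin{enumerate}[label=$(\roman*)$]
\item a section $g$ with $\ord_xg\ge b$ that vanishes at no point of $Y$; and
\item sections $g_1,\dots,g_n$ with $g_d\equiv z_d^b\bmod\fm^{b+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By ampleness, we may assume that $aL-bE$ is Cartier and globally generated, and
that its sections surject onto $H^0(E,\cO_E(b))=\fm^b/\fm^{b+1}$.
\end{proof}

\begin{definition}\label{def:theta}
For integers $t\ge0$ and $j\ge1$, set
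\[
  \delta(t,j)\coloneqq\dim\coker\bigl(H^0(tL)\to\cO_X/\fm^j\bigr),\qquad
  D(j)\coloneqq\sum_{t\ge0}\delta(t,j)<\infty .
\]
The \textsl{jet degree} of $L$ at $x$ is
\[
  \theta(L;x)\coloneqq\limsup_{j\to\infty}\frac{D(j)}{j^{n+1}/(n+1)!}.
\]
\end{definition}

For a hyperplane in $\PP^n$, we have $D(j)=\sum_{u\in\NN^n,\,|u|<j}|u|$, and hence
$\theta=n$.

Choose $t_0$ such that $tL$ is generated at $x$ for all $t\ge t_0$. Then
$\delta(t',j)\le\delta(t,j)$ whenever $t'\ge t+t_0$. Consequently, the sums of
$\delta(t,j)$ over the various residue classes of $t$ modulo a fixed $m$ differ
from each other by $O(j^n)$. This shows that
\begin{equation}\label{eq:homog}
  \theta(mL;x)=\theta(L;x)/m .
\end{equation}

\subsection{A comparison with the successive Seshadri constants}
To prove \eqref{eq:comparison} by induction on dimension, we need to allow
modules other than $\cO_X/\fm^j$. For an $\cO_{X,x}$-module $Q$ of finite length,
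set
\[
  \Lambda(Q)\coloneqq\sum_{i\ge1}\len\bigl(Q/(0:_Q\fm^i)\bigr).
\]
Since $Q\mapsto(0:_Q\fm^i)$ is left exact, every submodule $Q'\subseteq Q$
satisfies
\begin{equation}\label{eq:superadd}
  \Lambda(Q')+\Lambda(Q/Q')\le\Lambda(Q).
\end{equation}
If $L$ is Cartier and $\sF\to Q$ is a surjection from a coherent sheaf on $X$, set
\[
  D(\sF,Q)\coloneqq\sum_{t\ge0}\dim\coker\bigl(H^0(X,\sF(tL))\to Q\bigr).
\]

\begin{lemma}\label{lem:cut}
Suppose $L$ is Cartier. Let $\sF$ be a coherent sheaf whose support has dimension
at most $d$, and let $T>\sum_{i=1}^d1/\tau_i(L;x)$. Then there is a constant $C$
such that
\[
  D(\sF,Q)\le T\cdot\Lambda(Q)+C\cdot\len Q
\]
for every quotient $Q$ of $\sF$ that is supported at $x$.
\end{lemma}
\begin{proof}
We induct on $d$. If $d=0$, then $D(\sF,Q)=0$. Assume $d\ge1$.

We first reduce to structure sheaves of subvarieties. Let
$0\to\sF'\to\sF\to\sF''\to0$ be exact, and let $Q'\subseteq Q$ be the image of
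$\sF'$. There is a $t_0$, independent of $Q$, such that the sections of $\sF(tL)$
surject onto those of $\sF''(tL)$ for $t\ge t_0$. Hence
\[
  D(\sF,Q)\le D(\sF',Q')+D(\sF'',Q/Q')+t_0\len Q .
\]
By \eqref{eq:superadd}, the assertion for $\sF'$ and $\sF''$ implies the assertion
for $\sF$. Also, twisting $\sF$ by $mL$ changes $D(\sF,Q)$ by at most
$|m|\len Q$. Now $\sF$ has a finite filtration whose quotients have the form
$\cO_W(mL)$, with $m\in\ZZ$ and $W$ a subvariety of the support
\cite[Prop.\ I.7.4]{Har77}. So we may assume $\sF=\cO_W$. We may further assume
that $x\in W$, as otherwise $Q=0$, and that $\dim W=d$, by induction.

By the definition of $\tau_d$, there is a nonzero
$f\in H^0(W,\fm^b\cdot\cO_W(aL))$ such that $T'\coloneqq T-a/b$ exceeds
$\sum_{i<d}1/\tau_i(L;x)$. The zero scheme $V\subset W$ of $f$ has dimension
$d-1$. Let $C'$ be the constant given by induction for $\cO_V$ and $T'$, and
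choose $t_0\ge0$ such that $H^0(W,tL)\to H^0(V,tL)$ is surjective for $t\ge t_0$.

For $i\ge0$, multiplication by $f^i$ makes $Q_i\coloneqq f^iQ/f^{i+1}Q$ a quotient
of $\cO_V$. The space $H^0(W,tL)$ contains $f^i\cdot H^0(W,(t-ia)L)$. Thus, when
$t-ia\ge t_0$, the $i$th graded piece of its image in $Q$ contains the image of
$H^0(V,(t-ia)L)$ in $Q_i$. For the other $ia+t_0$ values of $t$, that graded piece
has codimension at most $\len Q_i$. Summing over $t$ and $i$, and using
\eqref{eq:superadd}, we get
\begin{align*}
  D(\cO_W,Q)&\le\sum_{i\ge0}\bigl((ia+t_0)\len Q_i+D(\cO_V,Q_i)\bigr)\\
  &\le a\sum_{i\ge0}i\len Q_i+T'\Lambda(Q)+(t_0+C')\len Q .
\end{align*}
Finally, $f^i\in\fm^{ib}\cO_W$, and the terms in the sum defining $\Lambda(Q)$ are
nonincreasing. Therefore
\[
  \sum_{i\ge0}i\len Q_i=\sum_{i\ge1}\len(f^iQ)
  \le\sum_{i\ge1}\len\bigl(Q/(0:_Q\fm^{ib})\bigr)\le\frac{\Lambda(Q)}b .
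\]
The assertion follows with $C=t_0+C'$.
\end{proof}

\begin{proposition}\label{prop:tau}
We have $\theta(L;x)\le\sum_{d=1}^n1/\tau_d(L;x)$.
\end{proposition}
\begin{proof}
Since $\tau_d(mL;x)=m\,\tau_d(L;x)$, we may assume by \eqref{eq:homog} that $L$ is
Cartier. Apply Lemma \ref{lem:cut} to $\sF=\cO_X$ and $Q=\cO_X/\fm^j$. Here
$D(\sF,Q)=D(j)$ and $\len Q=O(j^n)$, while
\[
  \Lambda(Q)=\sum_{i=1}^{j-1}\len(\cO_X/\fm^{j-i})=\binom{j+n-1}{n+1}
  \sim\frac{j^{n+1}}{(n+1)!}.\qedhere
\]
\end{proof}

\subsection{A comparison with intersection numbers}
This subsection is needed only for Theorem \ref{thm:C}. We use the following facts
about real divisor classes on an $n$-dimensional projective variety. They hold in
all characteristics; see \cite[\S\S1.6, 2.2]{Laz04}, \cite{Tak07}, and
\cite{Cut15}.
\begin{enumerate}[label=$(\alph*)$]
\item The volume is continuous. The volume of a big class $A$ is the supremum of
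  $(N^n)$ over nef classes $N$ on birational models such that $A-N$ is
  pseudoeffective.
\item If $N$ and $P$ are nef, then $(N^n)(P^n)^{n-1}\le(N\cdot P^{n-1})^n$ and
  $\vol(N-P)\ge(N^n)-n(N^{n-1}\cdot P)$.
\item If $n=3$ and $P$ is nef, then the form
  $(\alpha,\beta)\mapsto(\alpha\cdot\beta\cdot P)$ has at most one positive
  eigenvalue.
\end{enumerate}

\begin{proposition}\label{prop:numerical}
Suppose that $0<a_1\le\cdots\le a_n$ satisfy \eqref{eq:numerical} at $x$. If
$n\le3$ or $a_1=\cdots=a_{n-1}$, then $\theta(L;x)\le\sum_d1/a_d$.
\end{proposition}
\begin{proof}
For $n=1$, this is Proposition \ref{prop:tau}. Let $n\ge2$. We may assume that $L$
is Cartier and, after increasing $a_n$, that $(L^n)=a_1\cdots a_n$. The class
$P\coloneqq L-a_1E$ is nef. We have
\[
  \delta(t,j)=\len(\cO_X/\fm^j)-h^0(X,tL)+h^0(X',tL-jE).
\]
This is $O(j^n)$, and it vanishes once $t$ exceeds a fixed multiple of $j$, because
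a multiple of $L$ is very ample. By Fatou's lemma and the continuity of the
volume,
\begin{equation}\label{eq:integral}
  \theta(L;x)\le(n+1)\int_0^{1/a_1}\bigl(1-s^n(L^n)+\vol(sL-E)\bigr)\,ds ;
\end{equation}
the integrand is zero for $s\ge1/a_1$, where $sL-E$ is nef. For $s,y\ge0$, put
\[
  v(s,y)\coloneqq n!\cdot\Leb\Bigl\{u\in\RR_{\ge0}^n\Bigm|
  \sum u_d/a_d\le s,\ |u|\ge y\Bigr\}.
\]
Then $1-s^n(L^n)+v(s,1)$ is $n!$ times the measure of the set where $|u|\le1$ and
$\sum u_d/a_d>s$. Its integral over $s$ is $\frac1{n+1}\sum1/a_d$. By
\eqref{eq:integral}, it suffices to prove
\begin{equation}\label{eq:volbound}
  \vol(sL-E)\le v(s,1)\qquad\text{for }0\le s\le1/a_1 .
\end{equation}

\emph{The case $a_1=\cdots=a_{n-1}$.} This includes $n=2$. By slightly decreasing
$a_1,\dots,a_{n-1}$ and increasing $a_n$, we may assume $a_1<a_n$. Facts $(a)$ and
$(b)$ give
\[
  \vol(sL-E)\le\frac{\bigl((sL-E)\cdot P^{n-1}\bigr)_+^n}{(P^n)^{n-1}}
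  =\frac{a_1^{n-1}(a_ns-1)_+^n}{(a_n-a_1)^{n-1}} .
\]
For $s\le1/a_1$, the right-hand side is $v(s,1)$: the region defining $v(s,1)$ is
either empty or the simplex cut off at the vertex $sa_ne_n$.

\emph{The case $n=3$.} Perturbing as above, we may assume $a_1<a_2<a_3$. The usual
formula for a truncated simplex reads
$v(s,y)=\sum_i(a_is-y)_+^3\prod_{j\ne i}a_j/(a_j-a_i)$. Hence
\begin{equation}\label{eq:G}
  (\partial_s+a_1\partial_y)v=3a_1G,\qquad\text{where}\quad
  G(s,y)\coloneqq\frac{a_2(a_3s-y)_+^2-a_3(a_2s-y)_+^2}{a_3-a_2}.
\end{equation}
Regard $G$ as a function of $s$ and $w=a_3s-y$. It is nondecreasing in $s$. It is
nondecreasing in $w$ as long as $s,y\ge0$, and in particular it is nonnegative
there.

Let $s,y\ge0$, and let $N$ be a nef class on a birational model of $X'$ such that
$sL-yE-N$ is pseudoeffective. We claim that
\begin{equation}\label{eq:hodge}
  (N^2\cdot P)\le a_1G(s,y).
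\end{equation}
For the form in $(c)$, the classes $L$ and $E$ are orthogonal, with squares
$a_1a_2a_3$ and $-a_1$. Let $s'L-y'E$ be the orthogonal projection of $N$ to their
span. By $(c)$,
\[
  (N^2\cdot P)\le a_1(a_2a_3s'^2-y'^2).
\]
The curve class $(L-a_2E)\cdot P$ is nonnegative on every prime divisor of $X'$: it
has degree $a_1a_2$ on $E$, and degree $(L^2\cdot W)-a_1a_2\mult_xW$ on the strict
transform of a surface $W$. Pairing with this class and with $L\cdot P$, we find
\[
  a_3s'-y'\le a_3s-y\qquad\text{and}\qquad0\le s'\le s .
\]
Increasing first $s$ and then $w$, we obtain $G(s',y')\le G(s,y)$. Moreover,
$a_2a_3s'^2-y'^2\le G(s',y')$. Indeed, if $y'>a_3s'$, then the left-hand side is
negative and the right-hand side is zero. Otherwise, the inequality follows from
the identity
\[
  a_2a_3s'^2-y'^2=\frac{a_2(a_3s'-y')^2-a_3(a_2s'-y')^2}{a_3-a_2}.
\]
This proves \eqref{eq:hodge}. By $(a)$ and $(b)$, it follows that for all $\eta>0$,
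\[
  \vol(sL-yE)\le\vol(sL-yE-\eta P)+3a_1\eta\,G(s,y).
\]
Now fix $s\le1/a_1$. Sum this inequality along the segment from $(0,1-a_1s)$ to
$(s,1)$, and let $\eta\to0$. Both the volume and $v$ vanish at the initial point, so
\eqref{eq:G} yields \eqref{eq:volbound}.
\end{proof}

\section{Jet degrees and adjoint bundles}\label{s:adjoint}
Order $\NN^n$ first by $|u|$ and then lexicographically. For a nonzero section $f$
of a line bundle near $x$, let $\nu(f)$ be the smallest exponent that occurs in its
Taylor expansion in $z_1,\dots,z_n$. This does not depend on the trivialization,
and we have $\nu(fg)=\nu(f)+\nu(g)$ and $|\nu(f)|=\ord_xf$. For a space of sections
$V$, let $\nu(V)$ be the set of values of $\nu$ on $V\smallsetminus\{0\}$. The image
of $V$ in $\cO_X/\fm^j$ has dimension $\#\{u\in\nu(V):|u|<j\}$, and therefore
\begin{equation}\label{eq:count}
  D(j)=\sum_{|u|<j}\#\bigl\{t\ge0\bigm|u\notin\nu(H^0(tL))\bigr\}.
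\end{equation}

The proof of Theorem \ref{thm:D} has two steps. In the first, we construct a
section whose leading monomial at $x$ is a power of $z_1\cdots z_n$. We can make it
equally singular at other points, at a cost of $1/\eps(L;x)$ for each point.

\begin{proposition}\label{prop:product}
Let $Y\subset X\smallsetminus\{x\}$ be a set of $h\ge0$ smooth points, and let
$\gamma>\theta(L;x)+h/\eps(L;x)$. Then there are integers $m\ge0$ and $c\ge1$ with
$m<\gamma c$, and a section $f\in H^0(mL)$, such that
\[
  \nu(f)=c\one\qquad\text{and}\qquad\ord_yf\ge cn\quad\text{for all }y\in Y .
\]
\end{proposition}
\begin{proof}
Choose $g\in H^0(aL)$ as in Lemma \ref{lem:sections}$(i)$, with
$\theta(L;x)+ha/b<\gamma$. For $i\ge1$, let
\[
  B_i\coloneqq\{u\in\NN^n\mid(i-1)b\le|u|<ib\},
\]
and let $Z_i$ be the subscheme defined by $\prod_{y\in Y}\fm_y^{ib}$. Write
$V_i(t)\subseteq H^0(tL)$ for the space of sections that vanish on $Z_i$. We claim
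that
\begin{equation}\label{eq:horace}
  \sum_{t\ge0}\#\Bigl(B_i\cap\bigl(\nu(H^0(tL))\smallsetminus\nu(V_i(t))\bigr)\Bigr)
  \le a\cdot\len\cO_{Z_i}.
\end{equation}
Let $\rho(t,j)$ be the rank of the restriction to $Z_i$ of the space
$\{f\in H^0(tL)\mid\ord_xf\ge j\}$. By counting dimensions, we see that the $t$th
term in \eqref{eq:horace} equals
\[
  \rho\bigl(t,(i-1)b\bigr)-\rho(t,ib).
\]
The section $g$ is a unit along $Z_i$, so multiplying by it shows that
$\rho(t+a,ib)\ge\rho(t,(i-1)b)$. Hence the sum of the terms with $t\le T$ is at most
\[
  \sum_{T-a<t\le T}\rho\bigl(t,(i-1)b\bigr)\le a\cdot\len\cO_{Z_i},
\]
which proves \eqref{eq:horace}.

For $u\in B_i$, let $t(u)$ be the least $t\ge0$ with $u\in\nu(V_i(t))$, and choose
$f_u\in V_i(t(u))$ with $\nu(f_u)=u$. Then $\ord_yf_u\ge|u|$ for $y\in Y$. Given a
multiple $j$ of $b$, put
\[
  f\coloneqq\prod_{|u|<j}f_u,\qquad m\coloneqq\sum_{|u|<j}t(u),\qquad
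  c\coloneqq\sum_{|u|<j}u_1=\binom{j+n-1}{n+1}.
\]
By symmetry, $\nu(f)=c\one$ and $\ord_yf\ge cn$. Now $t(u)$ is at most the number of
$t\ge0$ with $u\notin\nu(V_i(t))$. So \eqref{eq:count} and \eqref{eq:horace} give
\[
  m\le D(j)+ah\sum_{i=1}^{j/b}\binom{ib+n-1}{n}
  =D(j)+\frac{ha}b\cdot\frac{j^{n+1}}{(n+1)!}+O(j^n).
\]
Thus $m<\gamma c$ when $j$ is large.
\end{proof}

The second step converts such a section into a section of $K_X+L$. Suppose for the
moment that $k$ has characteristic $p>0$, and let $q=p^e$. On the smooth locus of
$X$ we have the iterated trace map $F^e_*\omega\to\omega$. By the projection formula
and normality, it induces a map
\[
  \operatorname{Tr}^e\colon H^0(X,K_X+qL)\longrightarrow H^0(X,K_X+L).
\]
In coordinates at a smooth point, with $dz=dz_1\wedge\dots\wedge dz_n$, it is given by
\begin{equation}\label{eq:trace}
  \operatorname{Tr}^e\Bigl(\sum_{u\in\NN^n}\lambda_uz^u\,dz\Bigr)
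  =\sum_{w\in\NN^n}\lambda_{q(w+\one)-\one}^{1/q}\,z^w\,dz ;
\end{equation}
see \cite[\S1.3]{BK05} or \cite[\S3]{MS14}. The following proposition holds in all
characteristics.

\begin{proposition}\label{prop:trace}
Let $Y\subset X\smallsetminus\{x\}$ be a finite set of smooth points, let
$\ell_y\ge0$ be integers for $y\in Y$, and let $\alpha\in\NN^n$. Suppose there are
integers $0\le m<c$ and a section $f\in H^0(mL)$ with
\[
  \nu(f)=c(\alpha+\one)\qquad\text{and}\qquad
  \ord_yf\ge c(n+\ell_y)\quad\text{for all }y\in Y.
\]
Then $K_X+L$ has a section $\sigma$ with $\nu(\sigma)=\alpha$ and
$\ord_y\sigma\ge\ell_y+1$ for all $y\in Y$.
\end{proposition}
\begin{proof}
Assume first that $k$ has characteristic $p>0$. Write $q=p^e=ic+c'$ with
$1\le c'\le c$. As $e\to\infty$, we have $q-im\to\infty$, whereas $c'$ stays bounded.
So for $e\gg0$, there is a section $\xi$ of $K_X+(q-im)L$ with
\[
  \nu(\xi)=c'(\alpha+\one)-\one\qquad\text{and}\qquad\ord_y\xi\ge c'(n+\ell_y).
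\]
The section $f^i\xi$ of $K_X+qL$ then has leading exponent $q(\alpha+\one)-\one$ at
$x$, and order at least $q(n+\ell_y)$ at $y$. Put
$\sigma=\operatorname{Tr}^e(f^i\xi)$. The map $w\mapsto q(w+\one)-\one$ preserves our
order, so \eqref{eq:trace} gives $\nu(\sigma)=\alpha$. By \eqref{eq:trace} again, every
exponent $w$ occurring in the expansion of $\sigma$ at $y$ satisfies
$q(|w|+n)-n\ge q(n+\ell_y)$. Hence $|w|>\ell_y$.

Now assume that $k$ has characteristic zero. Consider two linear maps on
$H^0(X,K_X+L)$. Both record the $\ell_y$-jets at all $y\in Y$. In addition, the first
records the Taylor coefficients at $x$ with exponent $\le\alpha$, and the second
records those with exponent $<\alpha$. We must show that the first map has larger rank
than the second.

Spread out $X$, $K_X$, $L$, the points, the coordinates, and $f$ over a finitely
generated $\ZZ$-subalgebra of $k$. By generic flatness and constructibility
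\cite[\S9]{EGA}, after localizing this algebra we may assume the following. Every
geometric fiber satisfies the hypotheses of the proposition. The sheaf $\cO(K_X+L)$
restricts to the corresponding divisorial sheaf on every fiber, and its module of
sections is free and compatible with base change. Finally, both maps have constant
rank. The assertion now follows from the first case, applied to a geometric fiber over
a closed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Number the points so that $\eps(L;x_1)\le\dots\le\eps(L;x_r)$. For each $i$, and each
$\alpha\in\NN^n$ with $|\alpha|\le\ell_i$, we will find a section of $K_X+L$ that has
leading exponent $\alpha$ at $x_i$ and has order at least $\ell_j+1$ at $x_j$ for all
$j>i$. By triangularity, these sections map to a basis of the target of
\eqref{eq:res}.

Put $x=x_i$ and $Y=\{x_{i+1},\dots,x_r\}$. Choose $b/a<\eps(L;x)$ with
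$\theta(L;x)+\ell a/b<1$, and choose $\eta>0$ with $\theta(L;x)+\ell a/b+\eta<1$.
Proposition \ref{prop:product} gives $f_0\in H^0(m_0L)$ such that
\[
  \nu(f_0)=c_0\one,\qquad\ord_yf_0\ge c_0n\ \text{ for }y\in Y,\qquad
  \frac{m_0}{c_0}<\theta(L;x)+(r-i)\frac ab+\eta .
\]
By our numbering, $b/a<\eps(L;x_j)$ for all $j\ge i$. After rescaling $(a,b)$, Lemma
\ref{lem:sections} therefore gives sections $g_1,\dots,g_n\in H^0(aL)$ with
$\nu(g_d)=be_d$. For each $j>i$, it also gives a section $g'_j\in H^0(aL)$ that has
order at least $b$ at $x_j$ and does not vanish at $x$. Let $c=bc_0$, and consider
\[
  f\coloneqq f_0^{\,b}\cdot\Bigl(\prod_{d=1}^ng_d^{\alpha_d}\cdot
  \prod_{j>i}(g'_j)^{\ell_j}\Bigr)^{c_0}\in H^0(mL).
\]
We have $\nu(f)=c(\alpha+\one)$ and $\ord_{x_j}f\ge c(n+\ell_j)$ for $j>i$. Moreover,
\[
  \frac mc<\theta(L;x)+\Bigl(r-i+|\alpha|+\sum_{j>i}\ell_j\Bigr)\frac ab+\eta
  \le\theta(L;x)+\frac{\ell a}b+\eta<1 .
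\]
Proposition \ref{prop:trace} now produces the required section.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}]
For Theorem \ref{thm:A}, combine Theorem \ref{thm:D} with Proposition \ref{prop:tau}
and the equality $\tau_1=\eps$. For Theorem \ref{thm:C}, combine it with Proposition
\ref{prop:numerical} and the inequality $\eps\ge a_1$.
\end{proof}

\begin{example}\label{ex:product}
Let $X$ be a product of $n$ smooth curves, and let $L$ be the exterior product of line
bundles of degree $m$. Then $\eps(L;x)=m$ for all $x$. On a $d$-dimensional subvariety
through $x$, at least $d$ of the projections are nonconstant. Pulling back sections
that vanish to nearly maximal order along these projections shows that
$\tau_d(L;x)\ge dm$. So \eqref{eq:hyp} holds as soon as
$m>\ell+1+\frac12+\dots+\frac1n$, whereas \eqref{eq:demailly} requires $m>\ell+n$.
\end{example}

\begin{example}\label{ex:sharp}
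Let $a_1\le\dots\le a_n$ be any positive rational numbers with
\[
  \frac{\ell+1}{a_1}+\sum_{d=2}^n\frac1{a_d}=1 .
\]
Choose positive integers $w_1\ge\dots\ge w_n$ with no common factor that are
proportional to the $1/a_d$. With $m=\ell w_1+\sum w_d$, we have $a_d=m/w_d$. Let
$X=\PP(1,w_1,\dots,w_n)$ with coordinates $z_0,\dots,z_n$, let $L=\cO(m)$, and let
$x=[1:0:\dots:0]$. Then $K_X+L=\cO(\ell w_1-1)$ has no section whose $\ell$-jet at $x$
is $z_1^\ell$.

On a $d$-dimensional subvariety $W\ni x$, some $z_j$ with $j\ge d$ does not vanish
identically. This shows that $\tau_d(L;x)\ge a_d$. By Theorem \ref{thm:A}, equality
must hold for every $d$. Thus Theorem \ref{thm:A} is sharp at $(a_1,\dots,a_n)$.
Intersecting $W$ with $\{z_j=0\}$ and inducting on $d$ shows that \eqref{eq:numerical}
holds as well, so Theorem \ref{thm:C} is also sharp.
\end{example}

\section{A characterization of projective space}\label{s:pn}
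We will use the following result, which extends \cite{BS09} and
\cite[Thm.\ B]{Mur18} to singular varieties.

\begin{theorem}[{\cite{LZ18}, \cite[Thm.\ 1.3 and Cor.\ 1.4]{Zhu21}}]\label{thm:zhuang}
Let $X$ be a Fano variety of dimension $n$ over an algebraically closed field. If
$\eps(-K_X;x)>n$ at some smooth point $x$, then $X\simeq\PP^n$.
\end{theorem}

Theorem \ref{thm:B} will follow from the corresponding statement for the jet degree.
The idea is that $\cO_X$ has no nonzero section vanishing at $x$. By Proposition
\ref{prop:trace}, this restricts the leading exponents of plurianticanonical sections.

\begin{theorem}\label{thm:thetapn}
Let $X$ be a Fano variety of dimension $n$, and let $x$ be a smooth point. Then
$\theta(-K_X;x)\ge n/(n+1)$, with equality if and only if $X\simeq\PP^n$.
\end{theorem}
\begin{proof}
Equality holds for $\PP^n$ by \eqref{eq:homog}. In general, put $L=-K_X$, and for
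$u\in\QQ_{\ge0}^n$ define
\[
  \varphi(u)\coloneqq\inf\bigl\{t/c\bigm|t\ge0,\ c\ge1,\ cu\in\nu(H^0(tL))\bigr\}.
\]
This function is finite, nonnegative, homogeneous of degree one, and subadditive. Its
restriction to $\QQ_{>0}^n$ therefore extends to a continuous convex function on
$\RR_{>0}^n$, which is bounded by a multiple of $|u|$.

Suppose that $\varphi(\alpha+\one)<m$, where $\alpha\in\NN^n$ and $m\ge1$ is an
integer. Choose $f\in H^0(tL)$ with $\nu(f)=c(\alpha+\one)$ and $t<mc$. Applying
Proposition \ref{prop:trace} to the divisor $mL$ and the section $f^m$, we obtain
\begin{equation}\label{eq:implication}
  \varphi(\alpha+\one)<m\quad\Longrightarrow\quad\alpha\in\nu\bigl(H^0((m-1)L)\bigr).
\end{equation}
Since $H^0(X,\cO_X)=k$, the case $m=1$ shows that $\varphi(\one+e_d)\ge1$ for all $d$.

By \eqref{eq:count}, we have $D(j)\ge\sum_{|u|<j}\varphi(u)$. Passing to the limit and
using homogeneity, we get
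\[
  \theta(L;x)\ge(n+1)!\int_{|u|\le1}\varphi(u)\,du
  =\frac1{n+1}\sum_{d=1}^n\int\varphi(u)\,u_de^{-|u|}\,du ,
\]
where the integrals are taken in $\RR_{>0}^n$. Now $u_de^{-|u|}\,du$ is a probability
measure with barycenter $\one+e_d$. By Jensen's inequality,
\[
  \theta(L;x)\ge\frac1{n+1}\sum_{d=1}^n\varphi(\one+e_d)\ge\frac n{n+1}.
\]

Suppose that equality holds. Our measures have full support, so $\varphi$ agrees on
$\RR_{>0}^n$ with a supporting linear function. Also, $\varphi(\one+e_d)=1$ for all $d$.
It follows that $\varphi(u)=|u|/(n+1)$ on $\RR_{>0}^n$. In particular,
$\varphi(\alpha+\one)<2$ whenever $|\alpha|\le n+1$. By \eqref{eq:implication} with
$m=2$, the divisor $-K_X$ separates $(n+1)$-jets at $x$. For every curve $C\ni x$, there
is then a member of $|-K_X|$ that has multiplicity $n+1$ at $x$ and does not contain
$C$. Hence $\eps(-K_X;x)\ge n+1$, and $X\simeq\PP^n$ by Theorem \ref{thm:zhuang}.
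\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition \ref{prop:tau} and Theorem \ref{thm:thetapn} give the inequality, and show
that equality forces $X\simeq\PP^n$. Conversely, on $\PP^n$ we have
$\tau_d(-K_X;x)=n+1$ for every $d$. The lower bound is \eqref{eq:basic}, and linear
subspaces give the upper bound.
\end{proof}

\end{document}
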